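\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
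\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{Perfect quadratic Lie algebras of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all large $n$ we compute the dimension of the variety of
$n$-dimensional perfect quadratic Lie algebras, and classify the general
members of its largest components. They are double extensions by $\frsl_2$
and depend on $\frac{63+5\sqrt5}{92256}\,n^3+O(n^2)$ parameters. We also
treat real algebras, and perfect Lie algebras without a form.
\end{abstract}

\maketitle

\section{Introduction}

All Lie algebras and modules below have finite dimension. The ground field
$\bF$ has characteristic $0$ and, except in Section~\ref{se:real}, is
algebraically closed.

A \emph{quadratic} Lie algebra is a Lie algebra together with a nondegenerate
symmetric form $B$ such that $B([x,y],z)=B(x,[y,z])$. The double extensions of
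Medina and Revoy \cite{MR} and the $T^\star$-extensions of Bordemann
\cite{Bor} produce such algebras in abundance, but complete lists are known
only in small dimension. They cover the nilpotent algebras up to dimension
$10$ \cite{Kath}, the solvable ones up to dimension $8$ \cite{DU} (see
\cite{BRI} for general fields, up to dimension $7$), and, by the work of
Benayadi and Elduque \cite{BE}, the non solvable irreducible ones up to
dimension $13$.

Such lists cannot go on indefinitely. Trivectors in $n/2$ variables give
two-step nilpotent quadratic algebras of dimension $n$ \cite{BRL}, and hence
about $n^3/48$ parameters. Adding an ideal $\frsl_2(\bF)$ turns these into non
solvable algebras. The Levi factor really governs the structure only for
\emph{perfect} quadratic algebras, or equivalently those with zero center, a
class singled out at the end of \cite{BE}. It is natural to ask how many of
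these there are in dimension $n$, and what a typical one looks like.

We answer both questions for all large $n$ (Theorem~\ref{th:main}). The
variety of perfect quadratic Lie algebras has dimension
\[
\frac{63+5\sqrt5}{92256}\,n^3+O(n^2),
\]
and we give its exact value. A general member of a largest component is
irreducible, its Levi factor is $\frsl_2(\bF)$, and it is a double extension
of a nilpotent algebra of class two ($n$ even) or three ($n$ odd). Up to
isometry it is given by a scalar, a cubic form in $a$ variables, $a$
skew-symmetric matrices of order $b$ and, for odd $n$, a vector in $\bF^b$.
Here $b/a$ tends to $(3+\sqrt5)/2$, the square of the golden ratio. The
smallest members of these families are three algebras of dimensions $10$, $11$
and $12$ in the list of \cite{BE}. Thus the predominance of $\frsl_2(\bF)$ and
of its smallest modules, found there in low dimension, also holds for the
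typical algebra of large dimension.

The closest earlier count is Neretin's estimate $\frac2{27}n^3+O(n^{8/3})$ for
the dimension of the variety of all Lie algebras \cite{Ner}, modelled on the
enumeration of $p$-groups by Higman \cite{Hig} and Sims \cite{Sims}. For
$p$-groups, sharp error terms and the typical structure were recently obtained
in \cite{LQ,SX}, and finite perfect groups were studied by Holt \cite{Holt}.
We know of no previous result of this kind for perfect Lie algebras, quadratic
or not. From Sims we take the idea of first fixing the brackets with a
subalgebra having few generators; incidence estimates for alternating forms
are also used in \cite{LQ}. The main new ingredients are an asymptotically
sharp bound for invariant trivectors under non reductive actions
(Proposition~\ref{pr:invariants}) and the passage from near equality in this
bound to an exact description (Propositions~\ref{pr:center} and
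\ref{pr:exact}).

Section~\ref{se:prelim} collects the tools and Section~\ref{se:closed} proves
the main theorem. Section~\ref{se:real} deals with real algebras of given
signature. In Section~\ref{se:plain} we solve the same problem for perfect Lie
algebras without a form.

\section{Definitions and preliminary results}\label{se:prelim}

We use $B$ to identify a quadratic Lie algebra $\frg$ with its dual. The
bracket is then encoded by its \emph{law} $\Omega\in\Lambda^3\frg$, where
$\Omega(x,y,z)=B([x,y],z)$. Put $\omega_u=\Omega(u,\cdot,\cdot)$. The kernel
of $u\mapsto\omega_u$ is the center $\frz(\frg)=[\frg,\frg]^\perp$. For
$\delta\in\Lambda^3\frg$ and an orthonormal basis $(e_i)$, let
\[
\partial\delta=\sum_i\omega_{e_i}\wedge\delta(e_i,\cdot,\cdot).
\]
Thus $\partial$ is the antiderivation with $\partial u=\omega_u$, and the
expression is symmetric in $\Omega$ and $\delta$. The Jacobi identity reads
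$\partial\Omega=0$ (see \cite{PU}), and its linearization at $\Omega$ is
$\partial\delta=0$. Such a $\delta$ is called \emph{closed}.

The \emph{support} of a trivector $\delta$ is the least subspace $Y$ with
$\delta\in\Lambda^3Y$. It is stable under every endomorphism that annihilates
$\delta$. The support of $\Omega$ is $[\frg,\frg]$.

\begin{definition}
Fix a nondegenerate symmetric form $B$ on $\bF^n$. We denote by $\cP_n$ the
variety of those $\Omega\in\Lambda^3\bF^n$ that are laws of perfect Lie
algebras.
\end{definition}

The orbits of $\mathrm O_n$ on $\cP_n$ are the isometry classes. They have
dimension less than $n^2$, so $\dim\cP_n$ is the number of parameters in the
classification up to an error $O(n^2)$.

Our varieties are defined over $\overline\bQ$, so we may and will take
$\bF=\bC$. For points $x,y$ of such varieties (tensors, subspaces, etc.),
write $\td(x)$ for the transcendence degree of $\overline\bQ(x)$, and
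$\td(x\,|\,y)$ for that of $\overline\bQ(x,y)$ over $\overline\bQ(y)$. The
dimension of a variety is the maximum of $\td(x)$ over its points, and
$\td(x)\le\td(y)+\td(x\,|\,y)$. If $x$ satisfies a system of polynomial
equations over $\overline\bQ(y)$, then $\td(x\,|\,y)$ is at most the dimension
of its solution set, and also at most that of the solution space of its
linearization at $x$.

Let a Lie algebra $\frs$ act on a quadratic Lie algebra $\frn$ by
skew-symmetric derivations, and let $\gamma$ be an invariant symmetric form on
$\frs$. The \emph{double extension} \cite{MR} is
$\frs\oplus\frn\oplus\frs^*$, with the following structure. The subalgebra
$\frs$ acts in the natural way, $\frs^*$ commutes with $\frn\oplus\frs^*$, and
the bracket of $u,v\in\frn$ is $[u,v]_\frn+\bigl(x\mapsto B(xu,v)\bigr)$. The
form is the sum of $\gamma$, the form of $\frn$, and the pairing of $\frs$
with $\frs^*$. The next result is standard (compare \cite[\S2]{BE}).

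\begin{proposition}\label{pr:structure}
A perfect quadratic Lie algebra is the orthogonal sum of a semisimple ideal
$\frg_0$ and a double extension of a nilpotent quadratic algebra $\frn$ by a
semisimple algebra $\frs$. Such a double extension is perfect if and only if
$\frn=\frs\frn+[\frn,\frn]$, that is, if and only if $\frz(\frn)^\frs=0$.
\end{proposition}

\begin{proof}
The sum $\frg_0$ of the simple ideals is nondegenerate. Take a Levi
decomposition $\frg_0^\perp=\frs\oplus\frr$. As this algebra is perfect,
$\frr$ is nilpotent. Its ideal $\frr^\perp$ is isomorphic to the semisimple
module $\frs^*$, and $[\frr,\frr^\perp]=0$. A complementary submodule to
$\frr^\perp\cap\frr$ in $\frr^\perp$ is a semisimple ideal, and so it is zero.
Hence $\frr^\perp\subseteq\frr$, and $\frg_0^\perp$ is the double extension of
$\frn=(\frs\oplus\frr^\perp)^\perp\cong\frr/\frr^\perp$. The first criterion
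is clear, and the second follows by taking orthogonal complements.
\end{proof}

From now on $k=\lfloor\sqrt n\rfloor+1$.

\begin{lemma}\label{le:test}
Let $L$ be a space of skew-symmetric forms on a vector space $Y$, with
$\dim L\le n$.
\begin{enumerate}
\item There is a set $S\subseteq Y$ of at most $2k$ vectors such that every
$\omega\in L$ with $\omega(S,S)=0$ has rank less than $2k$.
\item There is a set $S\subseteq Y$ of at most $2k$ vectors such that every
$\omega\in L$ with $\omega(S,Y)=0$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\omega$ have rank $\rho\ge2k$. The tuples $(x_1,\dots,x_k)$ for which
the linear forms $\omega(x_i,\cdot)$ span a space of dimension $t$ have
codimension $(k-t)(\rho-t)\ge(k-t)k$. For such a tuple, the equations
$\omega(x_i,y_j)=0$ impose $kt$ conditions on $(y_1,\dots,y_k)$. Their
solutions therefore have codimension at least $k^2>\dim L$ in $Y^{2k}$. So a
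general point of $Y^{2k}$ is a solution for no $\omega\in L$ of rank at least
$2k$.

(2) We use an argument of Flanders \cite{Fl}. Choose $x$ so that the map
$L\to Y^*$, $\omega\mapsto\omega(x,\cdot)$, has the largest possible rank
$\rho$. Let $R$ be its image and $L_1$ its kernel. If $\omega\in L_1$, then
$\omega(y,\cdot)\in R$ for all $y$, since otherwise a general $x+ty$ would
give a larger rank. Hence $L_1\subseteq\Lambda^2R$, and
$\dim L_1\le\min\bigl(\dim L-\rho,\binom\rho2\bigr)$. Thus
$\dim L\le\binom{j+1}2$ implies $\dim L_1\le\binom j2$. Starting with $j=2k$,
we reach zero in at most $2k$ steps.
\end{proof}

\begin{lemma}\label{le:closed}
Let $\frn$ be a quadratic Lie algebra, $C$ a subspace of $\frz(\frn)$, and $W$
a subspace with $W\cap\frz(\frn)=0$ and $\dim W\le d$. Then $\Lambda^3C$ has
codimension at most $3d^2\dim\frn$ in the space of closed elements of
$\Lambda^3(C\oplus W)$.
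\end{lemma}

\begin{proof}
All elements of $\Lambda^3C$ are closed, and the terms with at least two
factors in $W$ span a space of dimension at most $d^2\dim\frn$. It remains to
consider $\sum w_i\wedge\eta_i$, where $(w_i)$ is a basis of $W$ and
$\eta_i\in\Lambda^2C$. This is closed if and only if
$\sum\omega_{w_i}\wedge\eta_i=0$.

The $\omega_{w_i}$ are linearly independent. Given a basis of $\frn$, they
remain independent on some $\dim W$ of the coordinates of $\Lambda^2\frn$.
These involve at most $2d$ basis vectors, spanning a space $N_1$. Let $N_0$ be
the span of the other basis vectors. If all $\eta_i$ lie in $\Lambda^2N_0$,
the component of the equation in $\Lambda^2N_1\otimes\Lambda^2N_0$ gives
$\eta_i=0$. Since $\Lambda^2N_0$ has codimension at most $2d\dim\frn$, the
solutions form a space of dimension at most $2d^2\dim\frn$.
\end{proof}

\section{Perfect quadratic Lie algebras of large dimension over algebraically
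closed fields}\label{se:closed}

Let $V(j)$ be the irreducible $\frsl_2(\bF)$-module of dimension $j+1$. By the
Clebsch--Gordan formula, the invariants of $V(i)\otimes V(j)\otimes V(l)$ have
dimension at most one, and they vanish if $i+j+l$ is odd. We write
$\varepsilon\in\{0,1\}$ for the parity of $n$.

\begin{example}\label{ex:main}
Let $n=6+6a+4b+\varepsilon$ and
$K=\bigl(V(2)\otimes\bF^a\bigr)\oplus\bigl(V(1)\otimes\bF^b\bigr)$. The space
\[
(\Lambda^3K)^{\frsl_2}\cong S^3\bF^a\oplus\bigl(\bF^a\otimes\Lambda^2\bF^b\bigr)
\]
has dimension
\[
F(a,b)=\binom{a+2}3+a\binom b2.
\]
Let $\delta$ be one of its elements. Give $K\oplus K^*$ the hyperbolic form.
If $\varepsilon=0$, let $\frn=K\oplus K^*$, with law $\delta$. If
$\varepsilon=1$, add orthogonally a trivial module spanned by a unit vector
$w$, and take the law $\delta+w\wedge\omega$, where
$0\ne\omega\in\Lambda^2(V(1)\otimes v)$ for some $0\ne v\in\bF^b$. These
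$\omega$ form an irreducible cone of dimension $b$.

The Jacobi identity holds because $K$ is isotropic and
$\omega\wedge\omega=0$. The algebra $\frn$ is nilpotent of class at most
$2+\varepsilon$, and its center has no trivial submodule. Take its double
extension by $\frsl_2(\bF)$, with $\gamma$ equal to $c$ times the Killing
form, $c\in\bF$. This algebra is perfect. It is also irreducible (it has no
proper nonzero nondegenerate ideal), because its Levi factor is simple. Let
$\cP_n(a,b)\subseteq\cP_n$ be the set of laws isometric to one of these.

For $(a,b)=(0,1)$ we obtain two algebras of dimensions $10$ and $11$ listed in
\cite{BE}. For $(a,b)=(1,0)$, $\varepsilon=0$ and $\delta\neq0$ we obtain
$\frsl_2(\bF)\otimes\bF[X]/(X^4)$. \qed
\end{example}

The equivariant isometries of $K\oplus K^*$ that preserve $K$ form an
extension of $\GL_a\times\GL_b$ by $(\Lambda^2K)^{\frsl_2}$. This group has
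dimension
\[
\sigma(a,b)=a^2+b^2+\binom a2+\binom{b+1}2.
\]

\begin{proposition}\label{pr:family}
Let $a,b\ge2$. The closure of $\cP_n(a,b)$ has at most two irreducible
components, permuted transitively by $\mathrm O_n$, of dimension
\begin{equation}\label{eq:D}
D_n(a,b)=\binom{n-1}2+F(a,b)-\sigma(a,b)+\varepsilon(b+1).
\end{equation}
A general $\delta$ has support $K$. Two algebras with this property are
isometric if and only if they have the same $c$ and their data $\delta$
\textup(respectively $(\delta,\pm\omega)$, if $\varepsilon=1$\textup) lie in
the same orbit of $\GL_a\times\GL_b$.
\end{proposition}

\begin{proof}
The data in Example~\ref{ex:main} form an irreducible variety $\Sigma$ of
dimension $1+F(a,b)+\varepsilon b$, and $\cP_n(a,b)$ is the image of
$\mathrm O_n\times\Sigma$. The support of $\delta$ is $K$ if the cubic form is
a sum of $a$ independent cubes and the $a$ skew-symmetric matrices have no
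common kernel. In that case, and whenever the support is $K$, we have
$\frz(\frn)=K$.

The fiber over such an algebra $\frg$ consists of all isometric isomorphisms
from members of $\Sigma$ onto $\frg$. To give one, first choose the image of
the standard basis of $\frsl_2(\bF)$. By the Levi--Malcev theorem the choices
form one orbit of the inner automorphism group, which acts by isometries. The
orbit has dimension $n-\varepsilon$, since the centralizer of $\frsl_2(\bF)$
has dimension $\varepsilon$. This choice determines $c$, $\frs^*=\frr^\perp$,
$\frn$ and $K$. It remains to choose an equivariant isometry of $\frn$
preserving $K$. These form a group of dimension $\sigma(a,b)$, which acts on
the data through $\GL_a\times\GL_b$ and the sign of $w$. This proves the last
assertion and shows that the fiber has dimension
$n-\varepsilon+\sigma(a,b)$. Formula \eqref{eq:D} follows.
\end{proof}

Put
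\[
\alpha=\frac{6-\sqrt5}{31},\quad \beta=\frac{13+3\sqrt5}{62},\quad
\tau=\alpha\beta=\frac{63+5\sqrt5}{1922}=0.03859\ldots,\quad
\kappa=\frac\tau{48}.
\]
Then $3\alpha+2\beta=1$ and $\alpha^2+\beta^2=3\tau$.

\begin{lemma}\label{le:max}
On the triangle $r_0+2r_1+3r_2=1$, $r_i\ge0$, the function
\[
\Phi(r_0,r_1,r_2)=r_2^3+3r_2r_1^2+r_0r_1^2
\]
has maximum $\tau$, attained only at $(0,\beta,\alpha)$.
\end{lemma}

\begin{proof}
For fixed $r_1$ the function is strictly convex in $r_2$, so a maximum has
$r_2=0$ or $r_0=0$. In the first case $\Phi=r_0r_1^2\le1/27<\tau$. In the
second, $\Phi=(31t^3-18t^2+3t)/4$ with $t=r_2\in[0,1/3]$. The critical points
are $(6\pm\sqrt5)/31$. The smaller one is a nondegenerate local maximum with
value $\tau$, and the values at the endpoints are $0$ and $1/27$.
\end{proof}

Let $D_n$ be the maximum of $D_n(a,b)$ over all $a,b\ge2$ with
$6a+4b=n-6-\varepsilon$. The cubic part of \eqref{eq:D} is $\Phi(0,b,a)/6$,
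and the rest has degree two. Hence $D_n=\kappa n^3+O(n^2)$, and the maximizing
pairs satisfy $a=\alpha n/2+O(1)$ and $b=\beta n/2+O(1)$.

We turn to upper bounds. Trivial modules would give many more invariant
trivectors than $V(1)$ and $V(2)$. The next result shows that they lose this
advantage when their elements cannot be central.

\begin{proposition}\label{pr:invariants}
Let $I$ be a module for $\frt\cong\frsl_2(\bF)$, with $r_0$ trivial summands,
$r_1$ summands $V(j)$ with $j$ odd, and $r_2$ summands $V(j)$ with $j\ge2$
even. Let $\cX\subseteq\End(I)$ be a $\frt$-submodule with $\cX^\frt=0$ that
annihilates no nonzero vector of $I^\frt$. Then the space $T$ of elements of
$\Lambda^3I$ annihilated by $\frt$ and $\cX$ satisfies
\[
\dim T\le\tfrac16\Phi(r_0,r_1,r_2)+O\bigl((\dim I)^2\bigr)
\le\tfrac\tau6(\dim I)^3+O\bigl((\dim I)^2\bigr).
\]
\end{proposition}

\begin{proof}
Write $I=U\oplus I'$, with $U=I^\frt$ and
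$I'=\bigoplus_{j\ge1}V(j)\otimes M_j$. Every $x\in\cX$ maps $U$ into $I'$. Let
$x_-$ be equal to $x$ on $U$ and to zero on $I'$. Grade $\Lambda^3I$ by the
number of factors in $U$. Then $x_-$ lowers the degree by one, and $x-x_-$
does not lower it. So the lowest component of an element of $T$ is annihilated
by all $x_-$. Hence $\dim T\le\sum_i\dim T_i$, where $T_i$ consists of the
$\frt$-invariants of degree $i$ annihilated by all $x_-$.

We have $T_2=0$, because $I'$ has no invariants. The support of an element of
$T_3$ lies in $U$ and is stable under all $x_-$. It is therefore annihilated
by $\cX$, and so $T_3=0$. Counting triples of irreducible summands gives
\[
\dim T_0\le\binom{r_2}3+r_2\binom{r_1}2+(r_1+r_2)^2.
\]

Now let $\theta\in T_1$. If $b_j$ spans the invariants of $V(j)\otimes V(j)$,
then $\theta=\sum_jb_j\otimes\theta_j$, where $\theta_j\in U\otimes S^2M_j$
for odd $j$ and $\theta_j\in U\otimes\Lambda^2M_j$ for even $j$. The
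restrictions of the elements of $\cX$ to $U$ form a module
$\bigoplus_iV(i)\otimes\cX_i$, with $\cX_i\subseteq\Hom(U,M_i)$. By hypothesis
the elements of $\bigcup_i\cX_i$ have no common kernel.

Fix $\xi\in\cX_i$ and $j\geq1$, and put $t=(\xi\otimes1)\theta_j$. Apply
$v\otimes\xi$ to $\theta$, with $v\in V(i)$. Different values of $j$
contribute to different summands of $\Lambda^3I'$, so each contribution
vanishes. For $j\ne i$ this gives $t=0$. For $j=i$ it gives
\[
\varphi_1(v)\,b_j(\varphi_2,\varphi_3)\,t
+\varphi_2(v)\,b_j(\varphi_3,\varphi_1)\,t'
+\varphi_3(v)\,b_j(\varphi_1,\varphi_2)\,t''=0
\]
for all $v\in V(j)$ and $\varphi_1,\varphi_2,\varphi_3\in V(j)^*$, where $t'$
and $t''$ are the cyclic permutations of $t\in M_j^{\otimes3}$. If $j\ge2$,
choose independent $\varphi$'s with $b_j(\varphi_2,\varphi_3)\ne0$, and $v$
with $\varphi_1(v)=1$ and $\varphi_2(v)=\varphi_3(v)=0$. Again $t=0$. If
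$j=1$, choose $\varphi_1=\varphi_2$ independent of $\varphi_3$, and $v$ with
$\varphi_1(v)=1$ and $\varphi_3(v)=0$. Then $t=t'$, so $t\in S^3M_1$.

Consequently $\theta_j=0$ for $j\ge2$. Moreover $(\xi\otimes1)\theta_1$ is
zero for $\xi\in\cX_i$ with $i\ge2$, and is symmetric for $\xi\in\cX_1$.
Choose $\xi_1,\xi_2,\dots$ in $\bigcup_i\cX_i$ so that the spaces $U_0=U$,
$U_l=U_{l-1}\cap\ker\xi_l$ decrease to zero. Put $\rho_l=\dim U_{l-1}/U_l$.
On the solutions $\theta_1\in U_{l-1}\otimes S^2M_1$, the map $\xi_l\otimes1$
has its kernel in $U_l\otimes S^2M_1$. This map is zero unless
$\xi_l\in\cX_1$. In that case $\rho_l\le r_1$, and its image lies in
$S^3(\xi_lU_{l-1})$, of dimension $\binom{\rho_l+2}3$. Since
$\sum\rho_l=r_0$, we obtain
\[
\dim T_1\le\tfrac16\,r_0(r_1+1)(r_1+2).
\]
This proves the first inequality. The second follows from Lemma~\ref{le:max},
as $r_0+2r_1+3r_2\le\dim I$.
\end{proof}

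Let $\Omega\in\cP_n$ define the algebra $\frg$. We keep the notation
$\frg_0,\frs,\frn$ of Proposition~\ref{pr:structure} and write $\Omega_\frn$
for the law of $\frn$. Semisimple algebras have $\td(\Omega)=O(n^2)$, so we
assume $\frs\ne0$. Let $\frt$ be a principal $\frsl_2$-subalgebra of $\frs$.
Then $[\frt,\frs]=\frs$, and $\frt$ acts nontrivially on every nontrivial
$\frs$-module.

\begin{proposition}\label{pr:reduction}
There is an $\frs$-stable subalgebra $\frh$ of $\frn$, with centralizer
$\frz(\frn)$, that has the following properties. Put $\frp=\frs\ltimes\frh$,
$I=\frh\cap\frh^\perp$ and $T=(\Lambda^3I)^\frp$. Then
\[
\td(\Omega)\le\dim T+O(n^{5/2}),
\]
and the image $\cX$ of $[\frt,\frp]$ in $\End(I)$ satisfies the hypotheses of
Proposition~\ref{pr:invariants}. In particular,
$\dim\cP_n\le\kappa n^3+O(n^{5/2})$.
\end{proposition}

\begin{proof}
Apply both parts of Lemma~\ref{le:test} to the forms $\omega_u$ on $\frn$, and
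part (2) also to their restrictions to $\frn'=\frt\frn$. Let $S\subseteq\frn$
be any set of $O(k)$ vectors containing the three sets obtained, and let
$\frh$ be the least $\frs$-stable subalgebra containing $S$. The centralizer
of $\frh$ is $\frz(\frn)$. For $u\in\frh^\perp$ we have $\omega_u(S,S)=0$, so
$\omega_u$ has rank less than $2k$.

Choose a basis of $\frg$ adapted to
$\frg_0\oplus\frs\oplus\frn\oplus\frs^*$ in which the brackets of $\frg_0$ and
$\frs$, the action on $\frn$, and the form on $\frn$ are defined over
$\overline\bQ$. Let $y$ consist of
\begin{itemize}
\item this basis, and the scalars (at most $n$) that give $B$ on
$\frg_0\oplus\frs$;
\item the set $S$ and the forms $\omega_x$ for $x\in S$;
\item a basis of $\frh^\perp$ and the forms $\omega_u$ for $u$ in this basis.
\end{itemize}
A form of rank less than $2k$ is a sum of fewer than $k$ products of two
vectors. Hence $\td(y)=O(kn^2)=O(n^{5/2})$. Also, $y$ and $\Omega_\frn$
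determine $\Omega$.

Let $\Omega'$ be any $\frs$-invariant law on the quadratic space $\frn$ with
the same forms $\omega_x$ for $x\in S\cup\frh^\perp$. The elements on which
the two adjoint representations agree form an $\frs$-stable subalgebra, which
therefore contains $\frh$. So $\delta=\Omega'-\Omega_\frn$ vanishes when one
of its arguments lies in $\frh+\frh^\perp$, that is, $\delta\in\Lambda^3I$.
Since $\frp$ annihilates both laws, $\delta\in T$. Hence
$\td(\Omega_\frn\,|\,y)\le\dim T$.

Finally, let $u\in I^\frt$ be annihilated by $\cX$. As $[\frt,\frp]$ contains
$\frs$ and $S\cap\frn'$, the vector $u$ is $\frs$-invariant and
$\omega_u(\frn',\frn')=0$. The form $\omega_u$ is $\frt$-invariant, so
$[u,\frn']=0$. The centralizer of $u$ is then an $\frs$-stable subalgebra
containing $\frn'$, and hence $\frs\frn$. But $\frs\frn$ generates the
nilpotent algebra $\frn=\frs\frn+[\frn,\frn]$. Thus
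$u\in\frz(\frn)^\frs=0$. The last assertion follows because $I$ is isotropic,
so that $\dim I\le n/2$.
\end{proof}

In the next two proofs we consider a sequence of laws with $n\to\infty$,
passing to subsequences when necessary.

\begin{proposition}\label{pr:center}
Suppose that $\td(\Omega)\ge\kappa n^3-o(n^3)$. Then, for large $n$, there are
an ideal $\frs_1\cong\frsl_2(\bF)$ of $\frs$ and an isotropic submodule
$K\subseteq\frz(\frn)$, on which $\frs$ acts through $\frs_1$, such that
\[
K\cong V(2)^a\oplus V(1)^b,\qquad a=\alpha n/2+o(n),\quad b=\beta n/2+o(n).
\]
\end{proposition}

\begin{proof}
Take $\frh$, $I$ and $T$ as in Proposition~\ref{pr:reduction}. By
Proposition~\ref{pr:invariants} and the uniqueness in Lemma~\ref{le:max},
\[
(r_0,r_1,r_2)=(0,\beta,\alpha)\,n/2+o(n),\qquad \dim I=2r_1+3r_2+o(n).
\]
For $j\ge3$, the dimension of $V(j)$ exceeds its contribution to $2r_1+3r_2$
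by at least $\frac25\dim V(j)$. So the sum $I_1$ of the $\frt$-submodules of
types $V(1)$ and $V(2)$ has codimension $o(n)$ in $I$. It follows that
$\dim(\Lambda^3I)^\frt=\kappa n^3+o(n^3)$, and that $T$ has codimension
$o(n^3)$ in this space.

For a $\frt$-submodule $Y\subseteq I_1$, let $Y^\circ$ be the largest
$\frp$-submodule contained in $Y$. Elements of $T$ have $\frp$-stable
supports, so $T\cap\Lambda^3Y\subseteq\Lambda^3Y^\circ$. Therefore, uniformly
in $Y$,
\begin{equation}\label{eq:stable}
\dim(\Lambda^3Y)^\frt-\dim(\Lambda^3Y^\circ)^\frs=o(n^3).
\end{equation}

Take first $Y=I_1$. If an irreducible $\frs$-submodule of $I_1^\circ$ has
highest weight $\lambda$, its restriction to $\frt$ contains $V(j)$, where $j$
is the sum of the values of $\lambda$ on the positive coroots. Hence $j\le2$.
The possibilities are $V(1)$ or $V(2)$ for an ideal $\frsl_2(\bF)$, a
three-dimensional module for an ideal $\frsl_3(\bF)$, and $V(1)\otimes V(1)$
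for two ideals $\frsl_2(\bF)$. The last is excluded, because it has a
$\frt$-invariant. So $I_1^\circ=\bigoplus_iJ_i$, where $\frs$ acts on $J_i$
through a simple ideal $\frs_i$, and these ideals are distinct. Then
\[
\kappa n^3-o(n^3)\le\dim(\Lambda^3I_1^\circ)^\frs
=\sum_i\dim(\Lambda^3J_i)^\frs\le\frac\tau6\sum_i(\dim J_i)^3+O(n^2).
\]
As $\sum\dim J_i\le n/2$, one summand, say $J_1$, has dimension $n/2-o(n)$. It
must contain copies of $V(1)$, so $\frs_1\cong\frsl_2(\bF)$.

Put $K=J_1\cap\frz(\frn)$. Choose a complementary submodule $Q_1\oplus Q_2$ in
$J_1$, with $Q_j$ a sum of copies of $V(j)$. It remains to show that both
$Q_j$ have dimension $o(n)$. By Engel's theorem, a nonzero $\frh$-stable
subspace contains a nonzero vector centralized by $\frh$, and such a vector is
central. Hence $Q_2^\circ=0$, and \eqref{eq:stable} gives $\dim Q_2=o(n)$.
Thus the $V(2)$-isotypic part $Z$ of $K$ has $\alpha n/2+o(n)$ summands.

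Suppose that $Q_1$ contains a submodule $Q$ with $\lfloor\eta n\rfloor$
summands, for a fixed $\eta>0$. We may take $\eta<\alpha/24$. Since $Q$ meets
the centralizer of $\frh$ trivially, $Q^*$ has a basis of forms
$q\mapsto\lambda_i([x_i,q])$, with $x_i\in\frh$ and $\lambda_i\in\frn^*$. Let
$Z'$ be the largest submodule of $Z$ annihilated by all the $\lambda_i$. Each
$\lambda_i$ generates a submodule of $Z^*$ of dimension at most $9$, so $Z'$
has at least $\alpha n/4-o(n)$ summands.

For $Y=Z'\oplus Q$ we have $Z'\subseteq Y^\circ$. If this inclusion were
strict, Engel's theorem applied to $Y^\circ/Z'$ would give $0\ne q\in Q$ with
$[\frh,q]\subseteq Z'$, contrary to the choice of the $\lambda_i$. Hence
$Y^\circ=Z'$. The left side of \eqref{eq:stable} is then at least
$(\alpha n/4-o(n))\binom{\lfloor\eta n\rfloor}2$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:exact}
If $n$ is large enough, every $\Omega\in\cP_n$ with
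$\td(\Omega)>D_n-n^2/1000$ belongs to some $\cP_n(a,b)$ with $a,b\ge2$.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of exceptions. Choose $K$ as in
Proposition~\ref{pr:center}, maximal among the isotropic central submodules
that are sums of copies of the $\frs_1$-modules $V(1)$ and $V(2)$. The
estimates for $a$ and $b$ still hold, because $\dim K\le n/2$. Put
\[
d=n-6-2\dim K.
\]
Then $d\ge0$, $d=o(n)$ and $d\equiv\varepsilon\pmod2$. The orthogonal space
$K^\perp$ of $K$ in $\frn$ satisfies $\dim K^\perp/K\le d$. Assume first that
$d\ge2$, and let
\begin{equation}\label{eq:YC}
Y=K+[\frn,\frn],\qquad
C=Y\cap\frz(\frn)=K+\bigl([\frn,\frn]\cap\frz(\frn)\bigr).
\end{equation}
Then $K\subseteq C\subseteq Y\subseteq K^\perp$ and
$\Omega_\frn\in\Lambda^3Y$. The submodule $C$ is central and isotropic. Write
$C=K\oplus R$ as $\frs$-modules, so that $\dim R\le d/2$. By
Proposition~\ref{pr:structure} and the maximality of $K$, the module $R$ has
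no trivial summand, and no summand $V(1)$ or $V(2)$ for $\frs_1$.

Choose an isotropic submodule $K'\subseteq\frn$ dual to $K$. Let $M$ be the
orthogonal complement of $K\oplus K'$ in $\frg$. It has dimension $d+6$ and
contains $\frg_0\oplus\frs\oplus\frs^*$. Let $y$ consist of
\begin{itemize}
\item a basis of $M$ adapted to $\frg_0$, the simple ideals of $\frs$,
$\frs^*$ and $M\cap\frn$, together with the values of $\Omega$ on this basis;
\item the action of $\frs_1$ on $M^\perp=K\oplus K'$, together with the
subspace $K$;
\item the subspace $Y/K$ of $K^\perp/K$.
\end{itemize}
The first and third items involve $O(d^2n)$ parameters. Given $M$, the second
ranges over one orbit of $\mathrm O(M^\perp)$, whose stabilizers have
dimension $\sigma(a,b)$. Hence
\[
\td(y)\le\binom n2-\sigma(a,b)+O(d^2n).
\]

Again $y$ and $\Omega_\frn$ determine $\Omega$. We linearize the Jacobi
identity on $(\Lambda^3Y)^\frs$ and apply Lemma~\ref{le:closed} to a
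complement of $C$ in $Y$. This gives
\[
\begin{split}
\td(\Omega_\frn\,|\,y)&\le\dim(\Lambda^3C)^\frs+3d^2n\\
&\le F(a,b)+\dim(R\otimes\Lambda^2K)^\frs+4d^2n.
\end{split}
\]
Only the summands of $R$ of types $V(3)$ and $V(4)$ for $\frs_1$ contribute to
the middle term, and there are at most $d/8$ of them. Their multiplicities in
$\Lambda^2K$ are $ab$ and $\binom a2\le ab$. With $G=F-\sigma$, we conclude
that
\begin{equation}\label{eq:upper}
\td(\Omega)\le\binom n2+G(a,b)+\frac{d\,ab}8+o(dn^2).
\end{equation}

Now choose $a'\in\{a,a+1\}$ and $b'$ with
$3(a'-a)+2(b'-b)=(d-\varepsilon)/2$. Then $6a'+4b'=n-6-\varepsilon$. Since
$\alpha^2+\beta^2=3\alpha\beta$, the partial derivatives of $G$ between
$(a,b)$ and $(a',b')$ are $\frac32ab+o(n^2)$ and $ab+o(n^2)$. Therefore
\[
D_n\ge\binom n2-n+G(a',b')
=\binom n2+G(a,b)+\frac{(d-\varepsilon)ab}4+o(dn^2).
\]
Subtract \eqref{eq:upper} and use $d-2\varepsilon\ge\max(1,d/3)$. We obtain
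\[
D_n-\td(\Omega)\ge\bigl(1-o(1)\bigr)\frac{(d-2\varepsilon)ab}8
\ge\Bigl(\frac\tau{32}-o(1)\Bigr)n^2.
\]
This is impossible, as $\tau/32>1/1000$.

Hence $d=\varepsilon$. A dimension count gives $\frg_0=0$ and $\frs=\frs_1$,
and we have $\Omega_\frn\in(\Lambda^3K^\perp)^\frs$. If $\varepsilon=0$, then
$K^\perp=K$ and $\Omega\in\cP_n(a,b)$. If $\varepsilon=1$, then
$K^\perp=K\oplus\bF w$ for an invariant unit vector $w$, and
$\Omega_\frn=\delta+w\wedge\omega$ with invariant $\delta\in\Lambda^3K$ and
$\omega\in\Lambda^2K$. Here $\omega\ne0$, because $w$ is not central. The
Jacobi identity says that $\omega\wedge\omega=0$, so $\omega$ is decomposable.
Its support is a two-dimensional submodule of $K$, and so has the form
$V(1)\otimes v$. Again $\Omega\in\cP_n(a,b)$, and there is no sequence of
exceptions.
\end{proof}

We can now state our main result.

\begin{theorem}\label{th:main}
The following statements hold for all sufficiently large $n$.
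\begin{enumerate}
\item The variety of perfect quadratic Lie algebras of dimension $n$ has
dimension
\[
D_n=\max_{6a+4b=n-6-\varepsilon}D_n(a,b)
=\frac{63+5\sqrt5}{92256}\,n^3+O(n^2),
\]
where $D_n(a,b)$ is given by \eqref{eq:D}.
\item Every irreducible component of dimension greater than $D_n-n^2/1000$ is
a component of the closure of some $\cP_n(a,b)$. Those of dimension $D_n$
correspond exactly to the maximizing pairs, and these satisfy
\[
a=\frac{6-\sqrt5}{62}\,n+O(1),\qquad b=\frac{13+3\sqrt5}{124}\,n+O(1).
\]
\item The general members of these components are irreducible, with Levi
factor $\frsl_2(\bF)$. They are the algebras of Example~\ref{ex:main}, and
they are classified up to isometry by Proposition~\ref{pr:family}.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{pr:family} gives $\dim\cP_n\ge D_n$. A component $X$ of
dimension greater than $D_n-n^2/1000$ contains a point $\Omega$ with
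$\td(\Omega)=\dim X$. By Proposition~\ref{pr:exact} this point lies in some
$\cP_n(a,b)$. That set is defined over $\overline\bQ$, so its closure contains
$X$. Everything now follows from Proposition~\ref{pr:family} and
Lemma~\ref{le:max}.
\end{proof}

\section{Perfect quadratic Lie algebras of large dimension over the real
field}\label{se:real}

Let $\cP_{p,q}$ be the semialgebraic set of laws of perfect real Lie algebras
for which a fixed form of signature $(p,q)$ is invariant. Its dimension is
again the maximum of $\td(\Omega)$ over its points. Put $n=p+q$.

\begin{example}\label{ex:real}
Carry out Example~\ref{ex:main} over $\bR$, with $\frsl_2(\bR)$ and with
$B(w,w)=\pm1$. If $m=3a+2b$, the resulting signatures are $(m+3,m+3)$,
$(m+3,m+4)$ and $(m+4,m+3)$. An additional ideal $\mathfrak{su}_2$, with a
definite form of the appropriate sign, increases $q$ by $3$. In this way every
signature with $20\le p\le q$ is obtained, with $m=p-3$ or $p-4$ and
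$a=\alpha m+O(1)$. \qed
\end{example}

\begin{theorem}\label{th:real}
For $20\le p\le q$,
\[
\dim\cP_{p,q}=\frac{63+5\sqrt5}{11532}\,p^3+O(n^{5/2}).
\]
If $q-p\le1$ and $n$ is large enough, then $\dim\cP_{p,q}=D_n$.
\end{theorem}

\begin{proof}
The coefficient is $\tau/6$. Apply Proposition~\ref{pr:reduction} to the
complexification, taking a real Levi subalgebra and a set $S$ stable under
conjugation. Then $I$ is the complexification of a real isotropic subspace, so
$\dim I\le p$. Proposition~\ref{pr:invariants} gives the upper bound.

For the lower bound, take algebraically independent coefficients for $\delta$
in Example~\ref{ex:real}. A change of basis involves at most $n^2$ parameters,
so the corresponding law has
$\td(\Omega)\ge F(a,b)-n^2=\tau p^3/6-O(n^2)$.

If $q-p\le1$, no compact ideals are needed, and the real points are Zariski
dense in the parameter space $\mathrm O_n\times\Sigma$ of
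Proposition~\ref{pr:family}. Hence $\dim\cP_{p,q}\ge D_n$, and
Theorem~\ref{th:main} gives equality.
\end{proof}

\section{Perfect Lie algebras of large dimension}\label{se:plain}

Let $\bF$ be algebraically closed again, and let $\cL_n$ be the variety of all
perfect Lie brackets on $\bF^n$.

\begin{example}\label{ex:plain}
Let $2b+z=n-3$, and let $\phi:S^2\bF^b\to\bF^z$ be linear and surjective. On
$\frn=(V(1)\otimes\bF^b)\oplus\bF^z$, declare $\bF^z$ to be central and put
\[
[v\otimes x,v'\otimes x']=\det(v,v')\,\phi(xx').
\]
Then $\frsl_2(\bF)\ltimes\frn$ is perfect. These algebras fill an irreducible
subset $\cL_n(b)$ of $\cL_n$. As in Proposition~\ref{pr:family}, an
isomorphism from a member of the family onto a given one amounts to the choice
of a standard basis of a Levi subalgebra ($n-z$ parameters) and of an element
of $\GL_b\times\GL_z$. So $\cL_n(b)$ has dimension
\[
E_n(b)=n^2-n+z-b^2-z^2+z\binom{b+1}2.
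\]
The maximum $E_n$ of these numbers is $n^3/54+O(n^2)$, attained for
$b=n/3+O(1)$. \qed
\end{example}

\begin{theorem}\label{th:plain}
For all sufficiently large $n$, the variety $\cL_n$ has dimension $E_n$. Its
components of this dimension are the closures of the sets $\cL_n(b)$ with
$E_n(b)=E_n$.
\end{theorem}

\begin{proof}
Take a sequence of brackets $\mu\in\cL_n$ with $\td(\mu)\ge E_n$. It suffices
to show that, for large $n$, they belong to the sets $\cL_n(b)$. Write
$\frg=\frs\ltimes\frn$, where $\frn=\frs\frn+[\frn,\frn]$ is the nilpotent
radical, and let $\frt\subseteq\frs$ be a principal $\frsl_2$-subalgebra. We
regard the bracket of $\frn$ as the law, lying in
$\Lambda^2\frn^*\otimes\frn$, of the quadratic algebra
$\hat\frn=\frn\ltimes\frn^*$.

\emph{Step 1.} Apply both parts of Lemma~\ref{le:test} to the forms
$\lambda([\cdot,\cdot])$, $\lambda\in\frn^*$. Let $S$ be the union of the two
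sets obtained. Define $\frh$ and $\frp$ as in Proposition~\ref{pr:reduction},
and put $E=\frn/\frh$. Then $[\frh,\frn]=[\frn,\frn]$, and the forms with
$\lambda\in E^*$ have rank less than $2k$. Fixing these forms and $\ad S$
takes $O(n^{5/2})$ parameters. As before, two $\frs$-invariant brackets with
the same data differ by an element of $\Hom_\frp(\Lambda^2E,\frh)$. This
difference is supported in the isotropic subspace $\frh\oplus E^*$, so the two
Jacobi identities imply that it is closed. The closed elements of
$\Hom_\frp(\Lambda^2E,\frh)$ therefore form a space $T$ of dimension at least
$n^3/54-O(n^{5/2})$.

\emph{Step 2.} The module $E/\frh E$ has no trivial $\frs$-summand, and $\frh$
acts nilpotently. So $E$ is generated over $\frp$ by nontrivial irreducible
$\frt$-submodules $G_1,\dots,G_r$. Let $E^{(j)}$ be the submodule generated by
the first $j$ of them. We may assume that $G_j\cap E^{(j-1)}=0$. The radical
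of an invariant alternating map is a submodule. By induction on $j$, an
element of $T$ is thus determined by its restrictions to the spaces
$G_j\otimes E^{(j)}$. With $e=\dim E$, we get
\[
\dim T\le\sum_j\frac{\dim E^{(j)}\dim\frh}{\dim G_j}
\le\frac{r(e-r+1)}2\dim\frh\le\frac{(e+1)^2}8\dim\frh\le\frac{(n+1)^3}{54}.
\]
Near equality forces $\dim\frh=n/3+o(n)$, $e=2n/3+o(n)$ and $r=e/2+o(n)$. So,
up to a summand of dimension $o(n)$, the $\frt$-module $E$ is a sum of copies
of $V(1)$. Each irreducible $\frt$-summand of $\frh$ then contributes at most
$n^2/18$ to $\dim\Hom_\frt(\Lambda^2E,\frh)$, up to a total error $o(n^3)$.
Hence $\frh^\frt$ has codimension $o(n)$ in $\frh$, and $T$ has codimension
$o(n^3)$ in $\Hom_\frt(\Lambda^2E,\frh)$.

\emph{Step 3.} Let $Y_0=\frh^\frt$, and let $Y_1\subseteq E^*$ be any sum of
copies of $V(1)$. Considering supports as in \eqref{eq:stable}, we obtain
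\begin{equation}\label{eq:stable2}
\dim(\Lambda^2Y_1\otimes Y_0)^\frt
-\dim(\Lambda^2Y_1^\circ\otimes Y_0^\circ)^\frs=o(n^3).
\end{equation}
Take $Y_1$ as large as possible. The $\frs$-module $Y_0^\circ$ is trivial,
while $Y_1^\circ$ is a sum of $b_i$ copies of the natural module for various
ideals $\frs_i\cong\frsl_2(\bF)$. By \eqref{eq:stable2},
$\dim Y_0^\circ=n/3+o(n)$ and $\sum\binom{b_i+1}2=n^2/18+o(n^2)$. So we may
assume that $b_1=n/3+o(n)$.

Let $K_1$ be the space of $\frh$-invariants in the corresponding summand. A
complementary $\frt$-submodule contains no nonzero $\frp$-submodule, by
Engel's theorem, and so has dimension $o(n)$ by \eqref{eq:stable2}. The space
$K_1$ annihilates $\frh+[\frn,\frn]$, and in particular it is central in
$\hat\frn$.

Put $K_0=Y_0^\circ\cap\frz(\frn)$. Suppose that $Y_0^\circ$ contains a
subspace $W$ of dimension $\lfloor\eta n\rfloor$ with $W\cap K_0=0$, where
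$0<\eta<1/108$ is fixed. Then $(\Lambda^2K_1)^\frt\otimes W$ has dimension
$\eta n^3/18+o(n^3)$, but by Lemma~\ref{le:closed} it meets $T$ in dimension
at most $6\eta^2n^3$. This contradicts Step 2. Hence $\dim K_0=n/3+o(n)$.

\emph{Step 4.} Enlarge $K=K_0\oplus K_1$ until it is maximal among the
isotropic central submodules of $\hat\frn$ for which $K_0\subseteq\frn$ is
trivial and $K_1\subseteq\frn^*$ is a sum of natural $\frs_1$-modules. Put
$z=\dim K_0$, $2b=\dim K_1$ and $d=n-3-2b-z=o(n)$. Suppose that $d\ge1$.

Define $Y$ and $C$ by \eqref{eq:YC}, applied to $\hat\frn$. Then
$\dim Y/K\le2d$ and $C=K\oplus R_0\oplus R_1$, with $R_0\subseteq\frn$,
$R_1\subseteq\frn^*$ and $\dim R_0+\dim R_1\le d$. By maximality, $R_0$ has no
trivial summand and $R_1$ has no natural $\frs_1$-summand. Decompose
$\frg=M\oplus N\oplus K_0$ as an $\frs$-module, where $N\subseteq\frn$ is dual
to $K_1$, $\frs\subseteq M$, and $(M\cap\frn)\oplus K_0$ is the annihilator of
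$K_1$ in $\frn$. Thus $\dim M=d+3$.

An adapted basis of $M$, the subspaces $N$ and $K_0$, and the action of
$\frs_1$ on $N$ range over a $\GL_n$-orbit of dimension $n^2-b^2-z^2$. The
action of $\frs$ on $M$ and the subspace $Y$ add $O(d^3)$ parameters. We now
linearize the Jacobi identity and use Lemma~\ref{le:closed}. Up to $O(d^2n)$,
the remaining parameters are bounded by the invariants in
\[
\Lambda^2K_1\otimes K_0,\qquad K_1\otimes R_1\otimes K_0,\qquad
\Lambda^2K_1\otimes R_0.
\]
These have dimensions $z\binom{b+1}2$, $0$, and at most $\frac d3\binom b2$.
Therefore
\[
\begin{split}
\td(\mu)&\le n^2-b^2-z^2+z\binom{b+1}2+\frac{db^2}6+O(d^2n)\\
&\le E_n(b)-\frac{db^2}3+O(d^2n),
\end{split}
\]
where $E_n(b)$ is computed with $z+d$ in place of $z$. This is less than $E_n$
for large $n$, a contradiction.

So $d=0$. Then $\frs=\frs_1$, $\frn=N\oplus K_0$ and
$[\frn,\frn]\subseteq K_0\subseteq\frz(\frn)$. Since $\frg$ is perfect,
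$[\frn,\frn]=K_0$, and $\mu\in\cL_n(b)$.
\end{proof}

\section{Conclusion and open questions}

Theorem~\ref{th:main} shows that, in large dimension, classifying the general
perfect quadratic Lie algebra amounts to classifying a cubic form together
with a system of skew-symmetric matrices. Our proof gives no explicit value
for the dimension from which this holds, and it would be interesting to know
the least one. Two other questions remain open. The first is to find the
constant that replaces $\kappa$ when the Levi factor is prescribed. The second
is to determine the exact dimension of $\cP_{p,q}$ when $q-p\ge2$.

\begin{thebibliography}{99}

\bibitem{BE} S.~Benayadi and A.~Elduque, \emph{Classification of quadratic Lie
algebras of low dimension}, J. Math. Phys. \textbf{55} (2014), 081703;
arXiv:1404.5174.

\bibitem{BRI} P.~Benito and J.~R\'andez-Ib\'a\~nez, \emph{Solvable quadratic
Lie algebras up to dimension 7}, arXiv:2608.04188.

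\bibitem{BRL} P.~Benito and J.~Rold\'an-L\'opez, \emph{Equivalent
constructions of nilpotent quadratic Lie algebras}, arXiv:2203.16305.

\bibitem{Bor} M.~Bordemann, \emph{Nondegenerate invariant bilinear forms on
nonassociative algebras}, Acta Math. Univ. Comenian. \textbf{66} (1997),
151--201.

\bibitem{DU} M.~T.~Duong and R.~Ushirobira, \emph{Solvable quadratic Lie
algebras of dimensions $\le8$}, arXiv:1407.6775.

\bibitem{Fl} H.~Flanders, \emph{On spaces of linear transformations with
bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Hig} G.~Higman, \emph{Enumerating $p$-groups. I}, Proc. London Math.
Soc. (3) \textbf{10} (1960), 24--30.

\bibitem{Holt} D.~F.~Holt, \emph{Enumerating perfect groups}, J. London Math.
Soc. (2) \textbf{39} (1989), 67--78.

\bibitem{Kath} I.~Kath, \emph{Nilpotent metric Lie algebras of small
dimension}, J. Lie Theory \textbf{17} (2007), 41--61.

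\bibitem{LQ} Y.~Li and Y.~Qiao, \emph{From almost tight $p$-group enumeration
to $2$-group domination among finite groups}, arXiv:2610.14509.

\bibitem{MR} A.~Medina and Ph.~Revoy, \emph{Alg\`ebres de Lie et produit
scalaire invariant}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985),
553--561.

\bibitem{Ner} Yu.~A.~Neretin, \emph{An estimate for the number of parameters
defining an $n$-dimensional algebra}, Math. USSR-Izv. \textbf{30} (1988),
283--294.

\bibitem{PU} G.~Pinczon and R.~Ushirobira, \emph{New applications of graded
Lie algebras to Lie algebras, generalized Lie algebras, and cohomology},
J. Lie Theory \textbf{17} (2007), 633--667.

\bibitem{Sims} C.~C.~Sims, \emph{Enumerating $p$-groups}, Proc. London Math.
Soc. (3) \textbf{15} (1965), 151--166.

\bibitem{SX} N.~Su and B.~Xia, \emph{Almost all finite groups are $2$-groups
of class two}, arXiv:2610.11092.

\end{thebibliography}

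\end{document}
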